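# Generalized dimensions of the local magnetization in the random field Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to smooth changes of variable, the law of the bulk magnetization of the Ising chain in a dichotomous random field is a convolution of two copies of the multifractal law of the effective field. Nowotny and Behn proved that the generalized dimensions of these two laws satisfy $D_q^{(m)}\le 2D_q$. We replace this bound by an exact formula for every $q\ge0$. It holds at all positive values of temperature, coupling and field strength, with no separation or Diophantine condition. In particular, $D_q^{(m)}=\min\{1,2D_q\}$ for $1\le q\le2$, and $D_q^{(m)}=\min\{1,qD_2/(q-1)\}$ for $q\ge2$. For almost every field strength with $D_0<1/2$ we also determine the spectrum at all negative $q$. For these fields the bound $2D_q$ is attained if and only if $q\le2$.

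## 1. Introduction

Products of random transfer matrices are a common source of multifractal measures. In the random field Ising chain, summing over the spins on one side of a site produces an effective field governed by a random iterated function system [2, 3]. Its generalized dimensions $D_q$ have been studied in detail [4].

The magnetization at a bulk site depends on the sum of two such fields. Nowotny and Behn [1] proved the general inequality $D_q(\mu*\nu)\le D_q(\mu)+D_q(\nu)$ and deduced $D_q^{(m)}\le2D_q$ for the magnetization. They obtained further bounds from the boundary of the support, and estimated the actual values numerically.

Results on typical projections [5] do not determine the spectrum of a given convolution, but much has since been learned about that problem. For nonlinear systems, the dimension of the convolution is the smaller of $1$ and the sum of the dimensions at $q=0$ [6] and at $q=1$ [7–9]. The convolution is absolutely continuous when the information dimensions sum to more than one [10].

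For $q>1$, exact formulas are due to Nazarov, Peres and Shmerkin [11], Shmerkin [12], and Shmerkin and Usuki [13]. These concern separated affine systems with arithmetically independent contraction ratios, which excludes self-convolutions. Rossi and Shmerkin [14] cover nonlinear systems, but obtain only a non-explicit increase of $D_q$ under convolution. Usuki [15] treats a single Möbius system under a Diophantine condition, and shows that its spectrum can have a linear part.

The Ising chain is nonlinear, its maps may overlap, and the two factors of the convolution coincide. We prove that, for all parameters,

$$
D_q^{(m)}=\begin{cases}\min\{1,\,2D_q\},&1\le q\le2,\\[2pt] \min\{1,\,\frac{q}{q-1}D_2\},&q\ge2.\end{cases}\tag{1.1}
$$

We also give the formula for $0\le q<1$. For $q<0$ we prove $D_q^{(m)}=2D_q$ at almost every field strength with $D_0<1/2$.

For $q>1$ we use Shmerkin's inverse theorem and adapt his smoothing argument [12]. We work with a worst-case spectrum, as in [13], and linearize as in [15, 16]. Two further ingredients give the exact answer. Reversal of the chain takes the place of a separation hypothesis; it is a self-dual instance of the dual systems used in [17]. An estimate near conics then identifies the term involving $D_2$.

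For $0<q<1$ we combine [8] with a variational argument. The answer has the form found by Barral and Bhouri for typical projections of Gibbs measures [18]. For $q<0$ we prove an almost sure injectivity statement in the spirit of [19], drawing transversality from the parameter dependence of Lyapunov exponents as in [20].

Section 2 describes the model. Sections 3 and 4 treat $q\ge0$ and $q<0$ respectively. Section 5 discusses the resulting spectrum, and section 6 says what remains open.

## 2. The model

The Hamiltonian is $-J\sum s_is_{i+1}-\sum h_is_i$, where $s_i=\pm1$ and the $h_i$ independently take the values $\pm h$ with probability $1/2$. We absorb the inverse temperature into $J,h>0$. Put

$$
A(x)=\frac12\ln\frac{\cosh(x+J)}{\cosh(x-J)},\qquad A'(x)=\frac{\sinh2J}{\cosh2x+\cosh2J}\le\tanh J .\tag{2.1}
$$

The law $\mu$ of the effective field is the invariant measure of the maps $f_\pm(x)=A(x)\pm h$ with equal weights. Its image $\nu=A_\#\mu$ is symmetric, is supported in $[-J,J]$, and is invariant for $g_\pm(x)=A(x\pm h)$. In the thermodynamic limit the local magnetization has the law [1]

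$$
\mu^{(m)}=\tanh_\#(\mu*\nu),\qquad \mu*\nu=\tfrac12(\boldsymbol\delta_h+\boldsymbol\delta_{-h})*\nu*\nu .\tag{2.2}
$$

For a finite measure $\eta$ and $q\ge0$, let $Z_q(\eta,\delta)=\sum_I\eta(I)^q$, summed over the boxes $I=[k\delta,(k+1)\delta)$ of positive mass. For $q<0$, take instead the supremum of such sums over disjoint balls of radius $\delta$ centred in the support. This gives the same exponents as the enlarged boxes of [1, 21]. Define

$$
\tau_\eta(q)=\lim_{\delta\to0}\frac{\ln Z_q(\eta,\delta)}{\ln\delta},\qquad D_q(\eta)=\frac{\tau_\eta(q)}{q-1}.
$$

If $H_\delta(\eta)$ is the entropy of the box masses, then $D_1(\eta)=\lim H_\delta(\eta)/\ln(1/\delta)$.

These quantities are bi-Lipschitz invariant, so they agree for $\mu$ and $\nu$. We denote the common values by $\tau(q)$ and $D_q$. They exist for $q\ge0$; see [22] and section 4. For $\mu^{(m)}$ we write $\tau_m(q)$ and $D_q^{(m)}$, and existence is part of our assertions.

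Constants $C,c$, and those implied by $O$ and $\asymp$, may depend on fixed parameters but not on scales or words. We use two elementary facts without further mention.

- For $q\ge0$, $Z_q(\eta,\delta)$ changes by a bounded factor if we multiply $\delta$ by a constant, apply a bi-Lipschitz map, or move mass by distances $O(\delta)$. In each case a box is compared with boundedly many others.
- For $q\ge1$, $Z_q^{1/q}$ is monotone and subadditive in $\eta$.

By (2.2), we may replace $\mu^{(m)}$ by $\nu*\nu$ when $q\ge0$.

For a word $u=\sigma_1\dots\sigma_n$ in the symbols $\pm$, write $g_u=g_{\sigma_1}\circ\dots\circ g_{\sigma_n}$ and $p_u=2^{-n}$. For $n\ge1$ define $\xi_u$ and $r_u$ through the reversed composition,

$$
f_{\sigma_n}\circ\dots\circ f_{\sigma_1}(\mathbb R)=(\xi_u-r_u,\ \xi_u+r_u)\subset[-h-J,\,h+J].
$$

**Lemma 1 (Reversal of the chain).**

(a) *There are constants $c_u$ such that*

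$$
g_u(x)=c_u+\frac12\int_{-r_u}^{r_u}\tanh(x+\xi_u+s)\,ds=c_u+r_u\tanh(x+\xi_u)+O(r_u^3).\tag{2.3}
$$

*The interval $g_u(\mathbb R)$ has length $2r_u$. Moreover $g_u'\asymp r_u$ on $[-J,J]$, and $r_{uv}\asymp r_ur_v$.*

(b) *Let $V$ be a set of words with $r_v\asymp r$. For $q>1$ and every word $u$,*

$$
Z_q\Big(\sum_{v\in V}p_v\boldsymbol\delta_{\xi_{uv}},\,r\Big)\le CZ_q(\mu,r).
$$

*Proof.* Let a positive matrix $M$ act by
$$x\mapsto\tfrac12\ln\frac{M_{11}e^x+M_{12}e^{-x}}{M_{21}e^x+M_{22}e^{-x}}.$$
The matrix

$$
M_\sigma=\frac1{\sqrt{2\sinh 2J}}\begin{pmatrix}e^J&e^{-J}\\e^{-J}&e^J\end{pmatrix}\begin{pmatrix}e^{\sigma h}&0\\0&e^{-\sigma h}\end{pmatrix}\tag{2.4}
$$

acts as $g_\sigma$, and its transpose acts as $f_\sigma$. Let $M=M_{\sigma_1}\cdots M_{\sigma_n}$. Evaluating the action of $M^{\mathsf T}$ at $\pm\infty$ gives
$$\tfrac12\ln(M_{11}/M_{12})=\xi_u+r_u,\qquad \tfrac12\ln(M_{21}/M_{22})=\xi_u-r_u.$$
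This proves (2.3), and the rest of (a) follows from it.

For (b), realize the effective field as $\lim f_{\omega_1}\circ\dots\circ f_{\omega_k}(0)$ with independent signs $\omega_i$. The event that $\omega$ begins with the reversal of $v$ has probability $p_v$. On this event the field lies within $2r_v$ of $\xi_{uv}$.

If two such events meet, one word is a suffix of the other. By (a) and uniform contraction, their lengths then differ by a bounded amount. The events therefore have bounded multiplicity. Hence the total weight of the points $\xi_{uv}$ in an $r$-box is at most $C$ times the $\mu$-mass of its $O(r)$-neighbourhood. ∎

## 3. Convolution of the effective fields

### 3.1. A family closed under magnification

In sections 3.1 and 3.2 we assume $q>1$. Put $P=\nu\times\nu$ and $\kappa=\inf_{u,\sigma}r_{u\sigma}/r_u>0$.

Consider the functions $\phi=ag_u+c$, with $u$ nonempty, $a>0$ and $c\in\mathbb R$, whose oscillation $2ar_u$ lies in $[\kappa/4,1/4]$. Let $\mathcal F$ be the set of sums $F(x,y)=\phi(x)+\psi(y)$ of two such functions. The support of $\lambda_F=F_\#P$ has diameter at most $1/2$.

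Given $F$ and $0<r\le1$, stop each sequence of symbols at the first word $v$ for which $\phi\circ g_v$ has oscillation at most $r/4$. Obtain words $v'$ from $\psi$ in the same way. We call $w=(v,v')$ a *cell of $F$ at scale $r$*. With $p_w=p_vp_{v'}$ and $G_w=g_v\times g_{v'}$,

$$
P=\sum_wp_w\,G_{w\#}P,\qquad F\circ G_w=rF_w\ \text{ with }F_w\in\mathcal F,\qquad \operatorname{diam}G_w([-J,J]^2)\le Cr .\tag{3.1}
$$

An *$r$-mixture* is a finite positive combination of measures $(rF)_\#P$ with $F\in\mathcal F$. By (3.1), it is also an $r'$-mixture for every $r'\le r$.

**Lemma 2 (Splitting of scales).** *Let $\eta=\sum_ip_i\eta_i$, where each $\eta_i$ is supported within $O(r)$ of a point $z_i$. For $\delta\le r$,*

$$
Z_q(\eta,\delta)\le C\,Z_q\Big(\sum_ip_i\boldsymbol\delta_{z_i},r\Big)\max_iZ_q(\eta_i,\delta).
$$

*Proof.* Group the indices by the $r$-box containing $z_i$. By Minkowski's inequality, a group of total weight $p$ has box sum at most $p^q\max_iZ_q(\eta_i,\delta)$. Each $\delta$-box receives mass from boundedly many groups. ∎

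Let $S_q(\delta)=\sup_{F\in\mathcal F}Z_q(\lambda_F,\delta)$. For an $r$-mixture $\eta$ and $\delta\le1$, lemma 2 gives

$$
Z_q(\eta,r\delta)\le C\,Z_q(\eta,r)\,S_q(\delta).\tag{3.2}
$$

In particular $S_q(r\delta)\le CS_q(r)S_q(\delta)$, so the limit

$$
T(q)=\lim_{\delta\to0}\frac{\ln S_q(\delta)}{\ln\delta}
$$

exists. The function $T$ is concave on $[1,\infty)$, with $T(1)=0$.

We need the following part of Shmerkin's inverse theorem [12, theorem 2.1]. The norms are $\ell^q$ norms of point masses.

> Given $q>1$, $\epsilon>0$ and $L_0$, there are an integer $L\ge L_0$ and $\epsilon'>0$ such that the following holds for large $\ell$ and $\delta=2^{-L\ell}$. Let $\rho,\eta$ be probability measures on $\delta\mathbb Z\cap[0,1)$ with $\|\rho*\eta\|_q\ge\delta^{\epsilon'}\|\eta\|_q$. After translating $\eta$ by a multiple of $\delta$, there is a set $\Gamma\subset\operatorname{supp}\eta$ with these properties.
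>
> (i) $\|\eta|_\Gamma\|_q\ge\delta^\epsilon\|\eta\|_q$, and the masses of the points of $\Gamma$ agree within a factor $2$.
>
> (ii) For $0\le s<\ell$, every dyadic interval of length $2^{-Ls}$ meeting $\Gamma$ contains the same number $2^{Lb_s}$ of dyadic intervals of length $2^{-L(s+1)}$ meeting $\Gamma$.
>
> (iii) At least $L^{-1}\log_2\|\rho\|_q^{-q/(q-1)}-\epsilon\ell$ values of $s$ have $b_s\ge1-\epsilon$.

The next lemma adapts [12, theorem 5.1] to the family $\mathcal F$.

**Lemma 3 (Smoothing).** *Suppose that $T$ is differentiable at $q$ and that $T(q)<q-1$. For $0<\sigma<1$ and $R>0$ there is $\epsilon_1>0$ such that, for all small $\delta$,*

$$
Z_q(\rho*\lambda_F,\delta)\le\delta^{T(q)+\epsilon_1}.
$$

*This holds for all $F\in\mathcal F$ and all measures $\rho$ on $[-R,R]$ of mass at most $1$ which give mass at most $\delta^\sigma$ to every interval of length $\delta$.*

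*Proof.* For $p\ne q$ define $k(p)$ by

$$
\tfrac qpT(p)-T(q)=\big(1-\tfrac qp\big)k(p).
$$

As $p\to q$, $k(p)$ tends to $qT'(q)-T(q)$. By concavity this limit is at most $T(q)/(q-1)<1$. We can therefore choose $1<p_-<q<p_+$ so that $k_\pm=k(p_\pm)$ satisfy

$$
k_+<1,\qquad k_-<k_++\tfrac\sigma2(1-k_+).\tag{3.3}
$$

Let $\epsilon$ be small. Choose $L_0\ge2$ so that
$$3^qS_p(2^{-L})^{q/p}\le2^{-L(qT(p)/p-\epsilon)}\qquad\text{for }L\ge L_0,\ p\in\{q,p_+\}.$$
Take $L,\epsilon'$ from the inverse theorem and put $\epsilon_1=\frac12\min\{\epsilon,\epsilon'\}$.

Suppose the conclusion fails for arbitrarily small $\delta$. At the cost of constant factors, we may take $\delta=2^{-L\ell}$, restrict $\rho$ to an interval of length $1/2$, translate both measures into $[0,1)$ and discretize them. Complete $\rho$ to a probability measure by adding uniformly spread mass. Its atoms are then at most $\delta^{\sigma/2}$.

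The discretization $\eta$ of $\lambda_F$ satisfies
$$c\,\delta^{T(q)+\epsilon_1}\le\|\rho*\eta\|_q^q\le\|\eta\|_q^q\le\delta^{T(q)-o(1)}.$$
So the inverse theorem applies. Its translation is harmless, because $\mathcal F$ is translation invariant. We obtain

$$
\|\eta|_\Gamma\|_q^q\ge\delta^{T(q)+(q+1)\epsilon},\tag{3.4}
$$

and $b_s\ge1-\epsilon$ for at least $(\sigma/2-\epsilon)\ell$ values of $s$.

Let $b$ be the mean of the $b_s$, so that $|\Gamma|\asymp\delta^{-b}$. By (i),
$$\|\eta|_\Gamma\|_q^q\le2^q|\Gamma|^{1-q/p_-}S_{p_-}(\delta)^{q/p_-}.$$
Comparison with (3.4) gives $b\le k_-+O(\epsilon)$. Here and below, the constant in $O(\epsilon)$ depends only on $q$ and $p_\pm$.

For a lower bound on $b$, let $y_s=\sum\lambda_F(3I)^q$, summed over the dyadic intervals $I$ of length $r=2^{-Ls}$ meeting $\Gamma$. Here $3I$ is the concentric interval of triple length. Write $\lambda_F$ as an $r$-mixture. If $I'\subset I$ has length $2^{-L}r$, any piece of the mixture that charges $3I'$ is supported in $3I$. These pieces have total weight at most $\lambda_F(3I)$.

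Apply Minkowski's inequality to the pieces, and Hölder's inequality to the $2^{Lb_s}$ intervals $I'$ meeting $\Gamma$. This gives

$$
y_{s+1}\le y_s\,2^{Lb_s(1-q/p)}\,3^qS_p(2^{-L})^{q/p}\qquad(p\ge q).
$$

Taking the better of $p=q$ and $p=p_+$, we get

$$
L^{-1}\log_2(y_{s+1}/y_s)\le-T(q)+\epsilon-(1-q/p_+)\max\{k_+-b_s,0\}.
$$

Now $y_0\le2$ and $y_\ell\ge\|\eta|_\Gamma\|_q^q$. By (3.4), the mean of $\max\{k_+-b_s,0\}$ is therefore $O(\epsilon)$. Hence
$$b\ge k_++(\sigma/2-\epsilon)(1-\epsilon-k_+)-O(\epsilon).$$
For small $\epsilon$ the two bounds on $b$ contradict (3.3). ∎

### 3.2. The case $q>1$

Put $\Lambda(q)=\min\{2\tau(q),\,q\tau(2)\}$. The next lemma shows where these two terms come from.

**Lemma 4 (Mass near a conic).** *Let $X=\tanh(x+\xi)$ and $Y=\tanh(y+\zeta)$ with $|\xi|,|\zeta|\le h+J$, and let*

$$
E=e_0+e_1X+e_2X^2+e_3Y+e_4Y^2,\qquad\max_i|e_i|=1 .
$$

*Suppose that $F\in\mathcal F$ equals $aX+bY+c+O(s)$ with $a,b\in[\kappa/8,1/8]$. For fixed $C_0$ and all $\delta\le s$,*

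$$
Z_q\big(F_\#(P|_{\{|E|\le C_0s^2\}}),\delta\big)\le s^{\Lambda(q)-o(1)}S_q(\delta/s),
$$

*uniformly as $s\to0$.*

*Proof.* We work in the coordinates $(X,Y)\in[-1,1]^2$. There $P$ is a product of uniformly bi-Lipschitz images of $\nu$.

If the sublevel set is nonempty and $s$ is small, some $|e_i|$ with $i\ge1$ is at least $1/5$. Say $i\in\{3,4\}$. A quadratic of size $O(s^2)$ on a subinterval of $[-1,1]$ of length $l$ has coefficients $O(s^2/l^2)$. So every component of a vertical section of the sublevel set has length $O(s)$. The set therefore lies within $O(s)$ of the two conics $E=\pm C_0s^2$.

Inside the square, cut these conics into a bounded number of points and smooth arcs, each arc of one of two types. Consider the grid squares of side $s$ within distance $O(s)$ of one arc.

*Type 1: $|dY/dX|\le\kappa/2$ throughout, or $|dX/dY|\le\kappa/2$ throughout.* Then $aX+bY$ is bi-Lipschitz along the arc. The preimage under $F$ of an $s$-box thus meets boundedly many of the squares. Their contribution to the box sum at scale $s$ is at most $CZ_q(\nu,s)^2$. The same bound holds near a single point.

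*Type 2: $\kappa/2\le|dY/dX|\le2/\kappa$ throughout.* Each row and each column contains boundedly many of the squares. By the Cauchy–Schwarz inequality, their total mass is at most $CZ_2(\nu,s)$. Their contribution is therefore at most $CZ_2(\nu,s)^q$.

Now keep, in the first sum of (3.1) at scale $s$, only the terms that charge the sublevel set. The resulting measure $P'\le P$ dominates the restriction of $P$ to that set and lives within $O(s)$ of it. Hence $Z_q(F_\#P',s)\le s^{\Lambda(q)-o(1)}$. Since $F_\#P'$ is an $s$-mixture, (3.2) completes the proof. ∎

**Theorem 1 (Spectrum for $q>1$).** *For all $J,h>0$ and $q>1$,*

$$
\tau_m(q)=\min\{q-1,\ 2\tau(q),\ q\tau(2)\}.
$$

*Proof.* The upper bound $q-1$ holds for every measure on a bounded interval, and the upper bound $2\tau(q)$ is theorem 1 of [1]. The upper bound $q\tau(2)$ follows from the symmetry of $\nu$:

$$
\nu*\nu([-\delta,\delta])\ge\sum_I\nu(I)\nu(-I)=Z_2(\nu,\delta).\tag{3.5}
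$$

After dilation by $1/(8J)$, the measure $\nu*\nu$ is an average of four measures $\lambda_F$. It therefore suffices to prove $T(q)\ge\min\{q-1,\Lambda(q)\}$.

Suppose this fails. By continuity and concavity, it fails at some $q$ where $T$ is differentiable. Write $T=T(q)$. Fix $\gamma\in(0,1)$ with $T+q\gamma\le\Lambda(q)$, and an integer $n\ge22/\gamma$. Let $t\to0$ through negative powers of $2$, and put $r=t^n$. We shall find $\epsilon>0$ such that

$$
Z_q(\lambda_F,r^3)\le r^{3T}t^{\epsilon-o(1)}\quad\text{uniformly in }F\in\mathcal F.\tag{3.6}
$$

This contradicts the definition of $T$.

*Step 1: parameters of the cells.* Let $F$ be built from the words $u,u'$, and let $w=(v,v')$ run over its cells at scale $r$. Then $r_v,r_{v'}\asymp r$. By (2.3), $F_w=\Phi_{\theta_w}+O(r^2)$, where

$$
\Phi_\theta(x,y)=c+a\tanh(x+\xi)+b\tanh(y+\zeta),\qquad\theta=(c,a,\xi,b,\zeta).
$$

The parameter $\theta_w$ has $a,b\in[\kappa/8,1/8]$, $\xi=\xi_{uv}$ and $\zeta=\xi_{u'v'}$.

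Let $\Theta=\sum p_w\boldsymbol\delta_{\theta_w}$, and let $N_j=\sum_B\Theta(B)^q$, summed over the dyadic cubes of side $t^j$ in $\mathbb R^5$. Then

$$
N_0\asymp Z_q(\lambda_F,r)\le r^{T-o(1)},\qquad N_n\le r^{2\tau(q)-o(1)}.\tag{3.7}
$$

For the first estimate, note that the piece $(rF_w)_\#P$ lies within $O(r)$ of $rc$ and that the other four coordinates are bounded. For the second, project onto $(\xi,\zeta)$. This can only increase the sum. The projection is a product measure, and lemma 1(b) applies to both factors.

*Step 2: classes of cells.* Let $m_j(w)$ be the $\Theta$-mass of the cube of side $t^j$ containing $\theta_w$. Define

$$
W_0=\{m_n\ge r^\gamma m_0\},\qquad W_1=\{m_2\le t^{11}m_0\},\qquad W_j=\{m_{j+1}\le t^{\gamma/2}m_j\}\quad(2\le j<n).
$$

These classes cover all cells, because $11+(n-2)\gamma/2\le n\gamma$. Put $\lambda_j=\sum_{w\in W_j}p_w(rF_w)_\#P$. By (3.2), the bound (3.6) follows if for each $j$ there is a scale $\delta_j\in[r^3,r]$ with

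$$
Z_q(\lambda_j,\delta_j)\le\delta_j^T\,t^{\epsilon-o(1)}.\tag{3.8}
$$

Within a unit cube, $W_0$ occupies at most $r^{-\gamma}$ cubes of side $r$. Hölder's inequality and (3.7) give
$$Z_q(\lambda_0,r)\le Cr^{-\gamma(q-1)}N_n\le r^{T+\gamma-o(1)}.$$

A unit cube contains $t^{-10}$ cubes of side $t^2$, so $W_1$ carries at most a fraction $t$ of its mass. Hence $Z_q(\lambda_1,r)\le Ct^qN_0$. This proves (3.8) for $j=0,1$.

*Step 3: linearization.* Let $2\le j<n$ and $d=t^j$, so that $r\le d\le t^2$. Fix a dyadic cube $B$ of side $d$ and positive mass. Put $\pi_w=p_w/\Theta(B)$ for those $w\in W_j$ with $\theta_w\in B$, and let $\eta_B=\sum_w\pi_w\lambda_{F_w}$. The weights $\pi_w$ have sum at most $1$, and give mass at most $t^{\gamma/2}$ to each dyadic cube of side $dt$.

Lemma 2 gives $Z_q(\lambda_j,rdt^2)\le CN_0\max_BZ_q(\eta_B,dt^2)$. It thus remains to show

$$
Z_q(\eta_B,dt^2)\le(dt^2)^T\,t^{\epsilon-o(1)}.\tag{3.9}
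$$

Choose one $F^0=F_{w_0}$ with parameter $\theta^0\in B$, and define $X,Y$ using $\theta^0$. Taylor's formula gives

$$
F_w=F^0+d\,E_w+O(d^2),\qquad E_w=\nabla_\theta\Phi_{\theta^0}\cdot(\theta_w-\theta^0)/d .
$$

The five partial derivatives are $1$, $X$, $a(1-X^2)$, $Y$ and $b(1-Y^2)$. So $E_w$ is a polynomial of the form in lemma 4, with bounded coefficients. The largest coefficient of $E_w-E_{w'}$ is comparable in modulus to $|\theta_w-\theta_{w'}|/d$.

Let $i$ run over the cells of $F^0$ at scale $d$, and put $z_i=G_i(0,0)$. On $[-J,J]^2$,

$$
F_w\circ G_i=d\,\big[F^0_i+E_w(z_i)+O(t^2)\big].
$$

Hence $\eta_B=\sum_ip_i\eta_i$, where $\eta_i$ is supported within $O(d)$ of $F^0(z_i)$. Up to displacements $O(dt^2)$, $\eta_i$ is the dilation by $d$ of

$$
\rho_i*\lambda_{F_i^0},\qquad\rho_i=\sum_w\pi_w\boldsymbol\delta_{E_w(z_i)}.
$$

*Step 4: the gain.* Put $\sigma=\gamma/16$. Call $i$ *good* if $\rho_i$ gives mass at most $t^{2\sigma}$ to every interval of length $t^2$, and *bad* otherwise. By lemmas 2 and 3, the good part of $\eta_B$ has box sum at most $CS_q(d)\,t^{2T+2\epsilon_1}$ at scale $dt^2$. This has the form required in (3.9).

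If $i$ is bad, the pairs $(w,w')$ with $|E_w(z_i)-E_{w'}(z_i)|\le t^2$ have total weight at least $t^{4\sigma}$. For these pairs, $|E_w-E_{w'}|\le Ct^2$ on all of $G_i([-J,J]^2)$. Therefore

$$
P_{\rm bad}:=\sum_{i\ \rm bad}p_iG_{i\#}P\ \le\ t^{-4\sigma}\sum_{w,w'}\pi_w\pi_{w'}\,P|_{\{|E_w-E_{w'}|\le Ct^2\}}.
$$

The pairs with $|\theta_w-\theta_{w'}|\le dt$ have total weight $O(t^{\gamma/2})$, and for them we bound the restriction by $P$. For every other pair, normalize $E_w-E_{w'}$ and apply lemma 4 with $s=t^{1/2}$. The image of the restriction under $F^0$ then has box sum at most $d^Tt^{q\gamma/2-o(1)}$ at scale $d$. Minkowski's inequality gives

$$
Z_q(F^0_\#P_{\rm bad},d)\le d^T\,t^{q(\gamma/2-4\sigma)-o(1)}=d^T\,t^{q\gamma/4-o(1)}.
$$

Every $i$ satisfies $Z_q(\eta_i,dt^2)\le CS_q(t^2)$. By lemma 2, the bad part of $\eta_B$ therefore has box sum at most $(dt^2)^Tt^{q\gamma/4-o(1)}$. This proves (3.9) and the theorem. ∎

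### 3.3. The case $0\le q\le1$

We use theorem 1.5 of Bárány, Käenmäki, Pyörälä and Wu [8] in the following form. Let $\eta$ be the invariant measure of a finite conformal iterated function system on the line, with positive weights and arbitrary overlaps. The *multiplier* of a composition of the maps is its derivative at its fixed point. If zero is an accumulation point of the differences of logarithms of multipliers, then

$$
D_1(\eta*\eta)=\min\{1,2D_1(\eta)\}.\tag{3.10}
$$

The theorem is stated in [8] for the almost sure pointwise dimension. It gives (3.10) because $\eta$ is exact dimensional [23]. The appendix verifies the hypothesis for the systems used here.

**Theorem 2 (Spectrum for $0\le q\le1$).** *For all $J,h>0$, we have $D_q^{(m)}=\min\{1,2D_q\}$ at $q=0$ and $q=1$, and*

$$
\tau_m(q)=\max_{q\le p\le1}\Big[\frac qp\big(2\tau(p)+1\big)-1\Big]\qquad(0<q<1).\tag{3.11}
$$

*Proof.* The case $q=1$ is (3.10). Let $0<q<1$, and call the right side of (3.11) $\hat\tau$. For $q\le p\le1$, Hölder's inequality and the subadditivity of $x^p$ give

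$$
Z_q(\nu*\nu,\delta)\le C\delta^{-(1-q/p)}Z_p(\nu*\nu,\delta)^{q/p}\le C\delta^{-(1-q/p)}Z_p(\nu,\delta)^{2q/p}.
$$

Thus $Z_q(\nu*\nu,\delta)\le\delta^{\hat\tau-o(1)}$.

For the converse we use Gibbs' inequality. Let $H$ denote entropy and $R$ relative entropy. For probability vectors $a,b$,

$$
\ln\sum a_i^p\ge(1-p)H(b)-pR(b|a),\tag{3.12}
$$

with equality when $b_i\propto a_i^p$.

Let $V$ consist of the words obtained by stopping as soon as $r_v\le r$, and put $N=\ln(1/r)$. For a probability vector $\pi$ on $V$, set
$$H(\pi)=H_r\Big(\sum\pi_v\boldsymbol\delta_{c_v}\Big),\qquad R(\pi)=\sum\pi_v\ln(\pi_v/p_v)=O(N).$$
Grouping words into boxes does not increase relative entropy, and preserves it if $\pi_v/p_v$ is constant on each box. Hence

$$
\max_\pi\,[(1-p)H(\pi)-pR(\pi)]=\ln Z_p\Big(\sum p_v\boldsymbol\delta_{c_v},r\Big)=-N\tau(p)+o(N).
$$

By monotonicity in $p$, the error is uniform on $[q,1]$. Now consider

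$$
\begin{aligned}
\Psi(\pi)&=(1-q)\min\{N,2H(\pi)\}-2qR(\pi)\\
&=\min_{q\le p\le1}\Big\{\big(1-\tfrac qp\big)N+\tfrac{2q}p\big[(1-p)H(\pi)-pR(\pi)\big]\Big\}.
\end{aligned}
$$

The last expression in braces is affine in $1/p$ and concave in $\pi$. The minimax theorem gives $\max\Psi=-N\hat\tau+o(N)$. Choose a strictly positive $\pi$ within $1$ of this maximum.

Let $\nu_\pi$ be the invariant measure of $(g_v)_{v\in V}$ with weights $\pi$. The maps $g_v/r$ are uniformly bi-Lipschitz on $[-J,J]$. Concavity of conditional entropy therefore gives
$$H_{r\delta}(\nu_\pi)\ge H(\pi)+H_\delta(\nu_\pi)-C,$$
and so $D_1(\nu_\pi)\ge(H(\pi)-C)/N$.

Given $\delta$, let $k$ be least with $(Cr)^k\le\delta$, where $Cr<1$ bounds the derivatives of the $g_v$. Put
$$\nu'=\sum\pi_{v_1}\cdots\pi_{v_k}\,(g_{v_1\dots v_k})_\#\nu.$$
This measure differs from $\nu_\pi$ by displacements $O(\delta)$. Its relative entropy with respect to $\nu$ is at most $kR(\pi)$. Applying (3.12) to the box masses of $\nu*\nu$ and $\nu'*\nu'$ gives

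$$
\ln Z_q(\nu*\nu,\delta)\ge(1-q)H_\delta(\nu_\pi*\nu_\pi)-2qkR(\pi)-O(1).
$$

By (3.10),
$$\liminf_{\delta\to0}\frac{\ln Z_q(\nu*\nu,\delta)}{\ln(1/\delta)}\ge\frac{\Psi(\pi)}N-O(1/N).$$
Letting $r\to0$ proves (3.11).

For $q=0$ the upper bound on the dimension is clear. The lower bound follows from the same argument, with $\pi$ chosen to nearly maximize $H(\pi)$. ∎

## 4. Cantor supports and negative $q$

At negative $q$ the box sums are dominated by boxes of small mass. We must show that many such boxes are reached by essentially one disorder configuration and its mirror image. In this section $J$ is fixed and $h$ varies in
$$U=\{h>0:\ D_0<1/2\}.$$
This set contains every $h>J$ with $A'(h-J)<1/4$, and hence all large $h$.

Let $\Sigma=\{+,-\}^{\mathbb N}$, with shift $\vartheta$, and put $x_h(\omega)=\lim g_{\omega_1\dots\omega_n}(0)$. Let $x^*$ be the fixed point of $g_+$. If $h\le x^*$, the two images of $[-x^*,x^*]$ cover that interval and $D_0=1$. If $h>x^*$, in particular on $U$, then $\omega_1x_h(\omega)\ge A(h-x^*)>0$. The support of $\nu$ is then a strongly separated Cantor set.

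In the separated case we use the standard thermodynamic description [24]. For a shift-invariant measure $\mathfrak m$, let $s(\mathfrak m)$ be its entropy, and let
$$\chi_{\mathfrak m}(h)=-\int\ln g'_{\omega_1}(x_h(\vartheta\omega))\,d\mathfrak m(\omega).$$
For all real $q$,

$$
\tau(q)=\min_{\mathfrak m}\frac{q\ln2-s(\mathfrak m)}{\chi_{\mathfrak m}},\tag{4.1}
$$

and the minimizer is a Gibbs measure of positive entropy. If $\mathfrak m$ is ergodic, then for $\mathfrak m$-almost every $\omega$ the pointwise dimensions of $\nu$ and $x_{h\#}\mathfrak m$ at $x_h(\omega)$ are $\ln2/\chi_{\mathfrak m}$ and $s(\mathfrak m)/\chi_{\mathfrak m}$ respectively.

We say that $\tilde\omega$ *leaves $\omega$ at $n$* if their longest common prefix has length $n$.

**Lemma 5 (Dependence on the field strength).** *The functions $x_h(\omega)$ and $\chi_{\mathfrak m}(h)$ are real analytic on $h>0$. Each $h_0\in U$ is the centre of a complex disc $\Omega$ with the following properties.*

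(a) *If $\tilde\omega$ leaves $\omega$ at $n$, then uniformly on $\Omega$, and with all terms holomorphic,*

$$
\ln\big[\omega_{n+1}(x_h(\omega)-x_h(\tilde\omega))\big]=\sum_{i=1}^n\ln g'_{\omega_i}(x_h(\vartheta^i\omega))+O(1).
$$

(b) *There is $d_0<1/2$ such that, for each $0<t<1$, $\Sigma$ splits into $O(t^{-d_0})$ classes with $\sup_\Omega|x_h(\omega)-x_h(\tilde\omega)|\le t$ within each class.*

*Proof.* By (2.1), $|A'|\le\gamma<1$ on some strip $|\operatorname{Im}x|\le a$. If $|\operatorname{Im}h|\le(1-\gamma)a$, both maps $g_\pm$ contract the strip $|\operatorname{Im}x|\le\gamma a$ into itself. The $x_h(\omega)$ are therefore holomorphic and uniformly bounded. This gives analyticity and equicontinuity in $h$.

The difference in (a) is the product of $x_h(\vartheta^n\omega)-x_h(\vartheta^n\tilde\omega)$ and $n$ difference quotients. At $h_0$, the first factor times $\omega_{n+1}$, the quotients and the derivatives all lie in a compact subset of $(0,\infty)$. On a small disc they stay in a compact subset of the right half-plane. The $i$th quotient differs from the $i$th derivative by $O(\gamma^{n-i})$, which proves (a).

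Given $\epsilon>0$, shrink $\Omega$ so that each summand in (a) varies by at most $\epsilon$. Then
$$\sup_\Omega|x_h(\omega)-x_h(\tilde\omega)|\le C|x_{h_0}(\omega)-x_{h_0}(\tilde\omega)|^{1-C\epsilon}.$$
The support at $h_0$ has box dimension below $1/2$, so (b) follows. ∎

It suffices to prove almost-everywhere statements on compact real intervals $I_0\subset\Omega$. A disorder configuration is a triple $\boldsymbol\omega=(\sigma,\omega^1,\omega^2)$ of central, left and right field signs. The total field

$$
z_h(\boldsymbol\omega)=\sigma h+x_h(\omega^1)+x_h(\omega^2)
$$

has law $\mu*\nu$. It is unchanged on passing to the *mirror image*, which exchanges $\omega^1$ and $\omega^2$.

Put $\mathcal E_n(\omega)=\sum_{1\le i<n}\omega_i\omega_{i+1}$. Call $\boldsymbol\omega$ *admissible* if $\omega^1$ begins with $++$, $\omega^2$ begins with $+-$, and $\mathcal E_n(\omega^1)>\mathcal E_n(\omega^2)$ for all $n\ge2$.

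**Lemma 6 (Uniqueness of the configuration).** *Let $\boldsymbol\omega$ be admissible. For almost every $h\in U$, the only solutions $\tilde{\boldsymbol\omega}$ of $z_h(\tilde{\boldsymbol\omega})=z_h(\boldsymbol\omega)$ are $\boldsymbol\omega$ and its mirror image.*

*Proof.* We first exclude other solutions that hold identically in $h$. As $h\to\infty$, uniformly in $\omega$ and in $|x|\le J$,

$$
x_h(\omega)\to\omega_1J,\qquad g_\sigma'(x)\sim2\sinh(2J)\,e^{-2h-2\sigma x}.\tag{4.2}
$$

If $\tilde\omega$ leaves $\omega$ at $n$, it follows that

$$
x_h(\omega)-x_h(\tilde\omega)\sim C_n\,\omega_{n+1}\,e^{-2nh-2J\mathcal E_n(\omega)},
$$

where $C_n>0$ depends only on $n$ and $J$.

Suppose that $\tilde{\boldsymbol\omega}\ne\boldsymbol\omega$ is a solution for all $h$. The central signs must agree, and the two remaining differences must cancel. So both sequences leave at the same $n$, with $\omega^1_{n+1}=-\omega^2_{n+1}$ and $\mathcal E_n(\omega^1)=\mathcal E_n(\omega^2)$. Admissibility forces $n=1$. The mirror image of $\tilde{\boldsymbol\omega}$ is then a solution that agrees with $\boldsymbol\omega$ in the first two symbols on both sides. By the same reasoning it equals $\boldsymbol\omega$.

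For every other $\tilde{\boldsymbol\omega}$, the analytic function $\Delta(h)=z_h(\tilde{\boldsymbol\omega})-z_h(\boldsymbol\omega)$ has only zeros of finite order. Each zero in $I_0$ thus belongs, for some integers $k\ge0$ and $l\ge1$, to

$$
B_{k,l}=\{h\in I_0:\ \Delta^{(k)}(h)=0\text{ and }|\Delta^{(k+1)}(h)|\ge1/l\text{ for some }\tilde{\boldsymbol\omega}\}.
$$

By lemma 5(b) and Cauchy's estimates, for small $t$ this set is covered by $O(t^{-2d_0})$ sets of the form
$$\{|\Delta^{(k)}|\le Ct,\ |\Delta^{(k+1)}|\ge1/(2l)\}.$$
Each of these has measure $O(t)$, because $\Delta^{(k+2)}$ is uniformly bounded. Since $2d_0<1$, the set $B_{k,l}$ is null. ∎

For an invariant measure, write $\mathcal E(\mathfrak m)=\int\omega_1\omega_2\,d\mathfrak m$.

**Lemma 7 (Quantitative uniqueness).** *Let $\boldsymbol\omega$ be admissible, with $\omega^1,\omega^2$ generic for ergodic measures $\mathfrak m_1,\mathfrak m_2$ such that $\mathcal E(\mathfrak m_1)>\mathcal E(\mathfrak m_2)$. For almost every $h\in U$, every $\epsilon>0$ and all small $\delta$, the following holds. If $|z_h(\tilde{\boldsymbol\omega})-z_h(\boldsymbol\omega)|<\delta$, then $\tilde{\boldsymbol\omega}$ or its mirror image satisfies*

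$$
|x_h(\tilde\omega^j)-x_h(\omega^j)|\le\delta^{1-\epsilon}\qquad(j=1,2).
$$

*Proof.* Write $\chi_j=\chi_{\mathfrak m_j}$. By (4.2),

$$
\chi_j(h)=2h-\ln(2\sinh2J)+2J\mathcal E(\mathfrak m_j)+o(1)\qquad(h\to\infty).\tag{4.3}
$$

So $\chi_2/\chi_1$ tends to $1$ without being identically $1$. Its critical points are therefore isolated, and we may assume that $I_0$ contains none.

Let $\tilde\omega^j$ leave $\omega^j$ at $n_j$, and put $n=n_1+n_2$. Define $\Delta_j=x_h(\omega^j)-x_h(\tilde\omega^j)$ and $L(h)=\ln|\Delta_1/\Delta_2|$. Lemma 5(a), Cauchy's estimate and genericity give, uniformly on $I_0$,

$$
L=-n_1\chi_1+n_2\chi_2+o(n),\qquad L'=-n_1\chi_1'+n_2\chi_2'+o(n).
$$

Let $n$ be large. Wherever $|L|\le1$, we have $n_1\asymp n$ and
$$L'=n_1\chi_1\,\big(\ln(\chi_2/\chi_1)\big)'+o(n).$$
At all such points $L'$ has the same sign and modulus at least $1$. Hence, for $t<1$, the set $\{h\in I_0:|L|\le t\}$ is an interval of length at most $2t$.

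Fix $n_1,n_2$. By lemma 1(a) and the gap in the support, $L$ depends in a uniformly Lipschitz way on the two numbers $x_h(\vartheta^{n_j}\tilde\omega^j)$. By lemma 5(b), each function $L$ is therefore within $t$ of one of $O(t^{-2d_0})$ representatives. The set of $h$ at which some $L$ has modulus at most $t$ thus has measure $O(t^{1-2d_0})$.

Take $t=e^{-\sqrt n}$ and apply the Borel–Cantelli lemma. For almost every $h$ we obtain $|L|>e^{-\sqrt n}$ whenever $n$ is large.

Let $M=\max\{|\Delta_1|,|\Delta_2|\}$. Then $|\Delta_1+\Delta_2|\ge M(1-e^{-|L|})$, and $\ln(1/M)\asymp n$ if $|L|\le1$. Therefore

$$
|\Delta_1+\Delta_2|\ge M^{1+o(1)}\qquad\text{as }\tilde{\boldsymbol\omega}\to\boldsymbol\omega.
$$

This is also true, trivially, if one $\Delta_j$ vanishes. Finally, lemma 6 and compactness force $\tilde{\boldsymbol\omega}$ or its mirror image to approach $\boldsymbol\omega$ as $\delta\to0$. ∎

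**Theorem 3 (Spectrum for $q<0$).** *For every $J>0$ and Lebesgue almost every $h$ with $D_0<1/2$,*

$$
D_q^{(m)}=2D_q\qquad\text{for all }q<0 .
$$

*Proof.* The inequality $D_q^{(m)}\le2D_q$ is theorem 1 of [1].

For the converse, take ergodic measures $\mathfrak m_1,\mathfrak m_2$ with $\mathcal E(\mathfrak m_1)>\mathcal E(\mathfrak m_2)$. Draw two sequences independently from them, prefix these by $(++)^k$ and $(+-)^k$ respectively, and set $\sigma=+$. Call the resulting law $Q$. By the ergodic theorem, admissible configurations have positive $Q$-measure when $k$ is large.

The conclusion of lemma 7 is a Borel condition on $(h,\boldsymbol\omega)$, since it can be tested on a countable dense set of $\tilde{\boldsymbol\omega}$. By Fubini's theorem, for almost every $h\in U$ it holds on a set of positive $Q$-measure.

At almost all of the corresponding points $z_h(\boldsymbol\omega)$, the lower pointwise dimensions of $\mu*\nu$ and of $\lambda'=z_{h\#}Q$ are consequently at least

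$$
\alpha=\frac{\ln2}{\chi_1}+\frac{\ln2}{\chi_2}\qquad\text{and}\qquad\alpha'=\frac{s(\mathfrak m_1)}{\chi_1}+\frac{s(\mathfrak m_2)}{\chi_2}
$$

respectively. Mirror images contribute a factor $2$ in the first case and have $Q$-measure zero in the second.

Given $\epsilon>0$, there is therefore a set of positive $\lambda'$-measure on which, uniformly for small $\delta$,
$$\mu*\nu(B(z,\delta))\le\delta^{\alpha-\epsilon},\qquad\lambda'(B(z,\delta))\le\delta^{\alpha'-\epsilon}.$$
A maximal disjoint family of $\delta$-balls centred in this set has at least $c\,\delta^{-\alpha'+\epsilon}$ members. Letting $\epsilon\to0$, we obtain for all $q<0$

$$
\limsup_{\delta\to0}\frac{\ln Z_q(\mu*\nu,\delta)}{\ln\delta}\le q\alpha-\alpha'=\sum_{j=1}^2\frac{q\ln2-s(\mathfrak m_j)}{\chi_j}.\tag{4.4}
$$

Outside one null set of $h$, this holds for all such pairs of finite-order Markov measures with positive rational transition probabilities. Every invariant measure is a weak limit of these Markov measures, with convergence of entropies.

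Mix the minimizer in (4.1) with a small amount of an invariant measure on constant sequences. Separately, mix it with the same amount of the invariant measure on alternating sequences. The first mixture has the larger value of $\mathcal E$. Approximating both by Markov measures brings the right side of (4.4) arbitrarily close to $2\tau(q)$. ∎

## 5. $D_q$-spectrum of the local magnetization

The function $\tau(q)/q$ is nondecreasing for $q>1$. The term $q\tau(2)$ in theorem 1 is therefore redundant for $q\le2$, and the term $2\tau(q)$ is redundant for $q\ge2$. This proves (1.1).

If $D_2<1$, then $\tau_m(q)=qD_2$ for all

$$
q\ge q_c=\max\Big\{2,\ \frac1{1-D_2}\Big\}.\tag{5.1}
$$

Beyond $q_c$, the boxes next to $m=\pm\tanh h$ alone account for the exponent of the box sum. By (3.5), they receive the mass of the configurations with $h_{-i}=-h_i$ over a long range, for which the two half-chains cancel at the central site. In particular $D_\infty^{(m)}=D_2$.

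**Corollary 1 (Equality in the Nowotny–Behn bound).** *If $D_0<1/2$, then*

$$
D_q^{(m)}=2D_q\quad(0\le q\le2),\qquad D_q^{(m)}=\frac q{q-1}D_2<2D_q\quad(q>2).
$$

*For each $J$ and almost every such $h$, the first equality holds for all real $q\le2$.*

*Proof.* The function $2\tau(p)+1$ is concave and positive at $0$. Its quotient by $p$ therefore decreases, and the maximum in (3.11) is attained at $p=q$.

For $q>2$, let $\mathfrak m$ be the minimizer in (4.1). Since $s(\mathfrak m)>0$,

$$
\frac{\tau(2)}2\le\frac{\ln2-s(\mathfrak m)/2}{\chi_{\mathfrak m}}<\frac{\ln2-s(\mathfrak m)/q}{\chi_{\mathfrak m}}=\frac{\tau(q)}q .\tag{5.2}
$$

The assertions now follow from theorems 1–3. ∎

Let $\alpha_b$ be the pointwise dimension of $\mu$ at the boundary of its support. The second bound used in [1] is $\tau_m(q)\le2q\alpha_b$. For $h>x^*$, testing (4.1) on a constant sequence gives $\tau(q)/q\le\alpha_b$, so (5.2) implies $D_2<2\alpha_b$. By theorem 1, the boundary bound is then strict for every $q>1$. The agreement with it seen at finite iteration depth in [1] thus cannot be exact in this range.

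**Example 1 (Strong disorder).** Let $h\to\infty$ with $J$ and $q\ge0$ fixed. By (4.1) and (4.2), $D_q\sim\ln2/(2h)$, so the effective field is monofractal to leading order. The magnetization is not:

$$
D_q^{(m)}\sim\frac{\ln2}{h}\quad(q\le2),\qquad D_q^{(m)}\sim\frac q{q-1}\,\frac{\ln2}{2h}\quad(q\ge2).
$$

As $q\to\infty$, both bounds of [1] exceed this leading term by a factor tending to two.

The threshold $1/2$ in theorem 3 cannot be raised. Every small $\delta$-ball centred in the support of $\mu^{(m)}$ has mass at least $\delta^C$. Hence $Z_q(\mu^{(m)},\delta)=O(\delta^{-1+Cq})$ for $q<0$. If $D_0>1/2$, this excludes $D_q^{(m)}=2D_q$ for negative $q$ close to zero.

## 6. Conclusions

For $q\ge0$, the spectrum of the effective field determines that of the local magnetization at all parameter values. Above $q=2$, the correlation dimension alone determines it. No condition on overlaps is needed, because reversing the chain turns the shape parameter of an iterated map into another effective field. At almost every field strength with $D_0<1/2$, the spectrum is determined on the whole real line.

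Two questions about negative $q$ remain open. We do not know whether the exceptional null set in theorem 3 is empty, and we have no formula when $D_0\ge1/2$.

## Appendix

We verify the hypothesis of (3.10). The matrices (2.4) have determinant $1$ and the same eigenvalues $e^{\pm l}$, with $l>0$. Let $\Pi_\pm$ be their spectral projections for the larger eigenvalue. These have positive entries, so $a=\operatorname{tr}\Pi_+\Pi_->0$. The spectral decomposition gives

$$
\operatorname{tr}M_+^iM_-^j=2a\cosh((i+j)l)+2(1-a)\cosh((i-j)l).
$$

Direct computation gives $\operatorname{tr}M_+^2-\operatorname{tr}M_+M_-=4\sinh^2h\ne0$. Hence $a\ne1$.

By symmetry, each stopping set $V$ in section 3.3 contains the words $+^k$ and $-^k$ for a common $k$. The original system is the case $k=1$. The traces for $(i,j)=(nk+k,\,nk-k)$ and $(nk,nk)$ differ by a nonzero constant, and both tend to infinity with $n$. The multiplier of a word is the inverse square of the larger eigenvalue of its matrix. The logarithms of the two multipliers therefore differ by nonzero amounts tending to zero.
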